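\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dn}{\partial_{\mathbf{n}}}

\begin{document}

\title{A short proof of convergence for diffusions with pockets of large diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Freidlin, Koralov, and Wentzell describes the limit of a diffusion process whose diffusivity tends to infinity in several pockets. We give a short proof of this theorem, for every initial point and in the sense of weak convergence of paths. Green's formula and one truncation estimate show that the resolvents converge uniformly, and the convergence of the processes follows. We also correct a factor of two in the gluing condition of the original statement.
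\end{abstract}

\section{Introduction.} \label{intro}

Let $D_1,\dots,D_n$ (the pockets) be connected open subsets of $\T = \mathbb{R}^d/\mathbb{Z}^d$ with $C^3$ boundaries and disjoint closures. Put $D = \bigcup_k D_k$, and suppose that $U = \T \setminus \overline{D}$ is not empty. Let $a \in C(\T) \cap C^3(\overline{D})$ vanish on $U$ and satisfy
\begin{equation} \label{quad}
c_1 \, {\rm dist}(x, \partial D)^2 \leq a(x) \leq c_2 \, {\rm dist}(x, \partial D)^2, \qquad x \in D,
\end{equation}
with $c_1, c_2 > 0$. We are interested in the limit, as $\varepsilon \downarrow 0$, of the diffusion $X^{x,\varepsilon}_t$ that starts at $x$ and has the generator
\[
\mathcal{L}_\varepsilon u = \frac{1}{2} {\rm div} (a_\varepsilon \nabla u), \qquad a_\varepsilon = 1 + \frac{a}{\varepsilon}.
\]
Both $a$ and $\nabla a$ vanish on $\partial D$, so $\nabla a$ is Lipschitz on $\T$. Thus $X^{x,\varepsilon}_t$ is the unique solution of $dX_t = \sqrt{a_\varepsilon(X_t)} \, dW_t + \frac{1}{2} \nabla a_\varepsilon (X_t) \, dt$, $X_0 = x$.

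Freidlin, Koralov, and Wentzell \cite{FKW} identified the limit as a Brownian motion on the space where each pocket is collapsed to a sticky point. Their proof follows the excursions of the process from a pocket. It requires a barrier in the boundary layer, Doeblin conditions uniform in $\varepsilon$ for several auxiliary processes, and the asymptotics of the time and the place of exit from a small neighborhood of the pocket. None of these is needed below.

Here is the idea, stated informally. Take a solution of the limiting resolvent equation, extend it by constants to the pockets, and substitute it into the resolvent equation for $\mathcal{L}_\varepsilon$. The discrepancy is a measure on $\overline{D}$ that does not depend on $\varepsilon$. The gluing condition says exactly that this measure gives zero mass to each $\overline{D}_k$. Such a source can be balanced by a flux inside the pockets, where the resistance $1/a_\varepsilon$ is small, so it should produce only a small potential. The resistance is not uniformly small near $\partial D$, but it is small in $L^d(D)$, and this suffices for a bound in the supremum norm.

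Related limits have been studied by variational methods. Rodr\'iguez-Bernal \cite{RB} described the limiting elliptic operator for localized large diffusion and proved convergence of solutions and eigenvalues. Bounds uniform in the diffusion coefficient were applied to such problems by Arrieta, Carvalho, and Rodr\'iguez-Bernal \cite{ACR1, ACR2}. The closest probabilistic work, besides \cite{FKW}, is that of Chen and Peng \cite{CP}. They approximate sticky diffusions with darning, in the sense of finite-dimensional distributions, by increasing the conductance of compact sets. Their tool is Mosco convergence, that is, convergence of the resolvents in $L^2$, which by itself gives no information at a prescribed initial point. Our estimate is uniform, and it does not rely on first proving convergence in $L^2$.

The techniques we use are classical. The estimate is obtained by the truncation method of De Giorgi and Stampacchia \cite{St}, and the passage from resolvents to processes is a standard argument (compare \cite{EK}, Chapter 4). The point of this note is that truncation, applied to the difference of the two resolvents with the weight $a_\varepsilon$ retained, replaces the whole analysis of excursions.

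One constant has to be changed. The gluing condition (2) of \cite{FKW} contains an extra factor $1/2$, and we show in Section~\ref{const} that the theorem is false with this factor. We prove it with the correct constant, with the hypotheses and the mode of convergence unchanged. References to \cite{FKW} are to its arXiv version; we have not compared the journal version.

\section{The limiting process. Statement of the theorem.} \label{limit}

Let $U'$ be the compact metrizable space obtained from $\T$ by collapsing each $\overline{D}_k$ to a point $d_k$, and let $\varphi: \T \rightarrow U'$ be the quotient map. We identify $C(U')$ with the space of continuous functions on $\T$ that are constant on each pocket. The set
\[
G = C(U') \cap C^\infty(\T)
\]
is an algebra that contains the constants and separates the points of $U'$. Hence it is dense in $C(U')$.

Let $\nu_k$ be the surface measure on $\partial D_k$, and let $\dn$ be the derivative along the unit normal pointing out of $U$. The domain $\mathcal{D}(A)$ consists of the functions $f \in C(U')$ such that $f|_{\overline{U}} \in C^2(\overline{U})$, the Laplacian of $f|_{\overline{U}}$ equals a constant $g_k$ on each $\partial D_k$, and the gluing conditions
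\begin{equation} \label{glue}
\int_{\partial D_k} \dn f \, d\nu_k + g_k \Vol(D_k) = 0, \qquad k = 1,\dots,n,
\end{equation}
hold. For such $f$, set $Af = \frac{1}{2} \Delta f$ in $U$ and $Af(d_k) = \frac{1}{2} g_k$.

For completeness, we recall from \cite{FKW} why $A$ defines a process. The domain contains $G$, so it is dense, and $A \mathbf{1} = 0$. If $f \in \mathcal{D}(A)$ attains its maximum at $y$, then $Af(y) \leq 0$. This is clear for $y \in U$, while for $y = d_k$ it follows from (\ref{glue}), since then $\dn f \geq 0$ on $\partial D_k$. Finally, the equation
\begin{equation} \label{res}
\lambda f - A f = \psi
\end{equation}
has a solution $f \in \mathcal{D}(A)$ whenever $\psi \in G$ and $\lambda > 0$. Indeed, for $b \in \mathbb{R}^n$, Schauder theory (\cite{GT}, Chapter 6) gives a unique $f \in C^2(\overline{U})$ with $\lambda f - \frac{1}{2} \Delta f = \psi$ in $U$ and $f = b_k$ on $\partial D_k$. Its Laplacian equals $2(\lambda b_k - \psi(d_k))$ on $\partial D_k$, so it only remains to satisfy (\ref{glue}). This is a system of $n$ linear equations for $b$. It is non-singular because, for $\psi = 0$, the maximum principle just verified forces $f = 0$.

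By the Hille--Yosida theorem (\cite{EK}, Theorem 4.2.2), these properties imply that the closure of $A$ generates a strongly continuous Markov semigroup $T_t$ on $C(U')$. In particular, the solution of (\ref{res}) is
\begin{equation} \label{lap}
f = \int_0^\infty e^{-\lambda t} \, T_t \psi \, dt.
\end{equation}
Let $Y^y_t$ be the Markov process with this semigroup that starts at $y \in U'$. It has a continuous version; this also follows from the proof below.

\begin{theorem} \label{main}
For every $x \in \T$, the law of $Y^{x,\varepsilon}_t = \varphi(X^{x,\varepsilon}_t)$ on $C([0,\infty), U')$ converges weakly to the law of $Y^{\varphi(x)}_t$ as $\varepsilon \downarrow 0$.
\end{theorem}

\section{Convergence of the resolvents and of the processes} \label{conv}

The theorem will be deduced from the following proposition. Integrals with no measure indicated are taken with respect to the Lebesgue measure.

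\begin{proposition} \label{prop}
Let $\psi \in G$ and $\lambda > 0$, and let $f$ solve (\ref{res}). Then the functions
\[
u_\varepsilon(x) = \E \int_0^\infty e^{-\lambda t} \psi(X^{x,\varepsilon}_t) \, dt
\]
converge to $f$ uniformly on $\T$ as $\varepsilon \downarrow 0$.
\end{proposition}

\proof
For fixed $\varepsilon$, the operator $\mathcal{L}_\varepsilon$ is uniformly elliptic with Lipschitz coefficients. By Schauder theory, $\lambda u - \mathcal{L}_\varepsilon u = \psi$ has a solution in $C^2(\T)$, and by the It\^o formula this solution is $u_\varepsilon$. For Lipschitz functions on $\T$, put
\[
B_\varepsilon(u,v) = \int_{\T} \big( 2 \lambda u v + a_\varepsilon \langle \nabla u, \nabla v \rangle \big).
\]
Integration by parts gives $B_\varepsilon(u_\varepsilon, v) = 2 \int_{\T} \psi v$ for every Lipschitz $v$.

The function $f$ is Lipschitz on $\T$. In $U$ we have $a_\varepsilon = 1$ and $2 \lambda f - \Delta f = 2\psi$, while in $D_k$ we have $\nabla f = 0$ and $2 \lambda f = 2 \psi + g_k$. Therefore, by Green's formula in $U$,
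\[
B_\varepsilon(f, v) = 2 \int_{\T} \psi v + \sum_{k=1}^n \Big( \int_{\partial D_k} v \, \dn f \, d\nu_k + g_k \int_{D_k} v \Big).
\]
Let $\bar{v}_k$ be the average of $v$ over $D_k$. Subtracting the two identities and using (\ref{glue}), we get
\[
B_\varepsilon(f - u_\varepsilon, v) = \sum_{k=1}^n \int_{\partial D_k} (v - \bar{v}_k) \, \dn f \, d\nu_k.
\]
Since $D_k$ is connected, the trace and Poincar\'e inequalities in $W^{1,1}(D_k)$ (\cite{Ev}, Sections 5.5 and 5.8.1) give $\int_{\partial D_k} |v - \bar{v}_k| \, d\nu_k \leq C(D_k) \int_{D_k} |\nabla v|$. Thus $w = f - u_\varepsilon$ satisfies
\begin{equation} \label{defect}
|B_\varepsilon(w, v)| \leq K \int_D |\nabla v| \qquad \text{for all Lipschitz } v,
\end{equation}
with $K$ independent of $\varepsilon$. We now apply the following lemma, whose proof closes this section.

\begin{lemma} \label{lem}
If a Lipschitz function $w$ on $\T$ satisfies (\ref{defect}), then
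\[
\max_{\T} |w| \leq C K \gamma_\varepsilon, \qquad \text{where} \quad \gamma_\varepsilon = \Big( \int_D a_\varepsilon^{-d} \Big)^{\frac{1}{2d}}
\]
and $C$ depends only on $d$ and $\lambda$.
\end{lemma}

We have $a_\varepsilon \geq 1$, and $a_\varepsilon \rightarrow \infty$ at each point of $D$. So $\gamma_\varepsilon \rightarrow 0$ by bounded convergence, which proves the proposition.
\qed

\medskip
\noindent
{\it Proof of Theorem~\ref{main}.} We first check tightness. If $\psi \in G$, then $a \nabla \psi \equiv 0$, and the It\^o formula reads
\[
d \psi(X^{x,\varepsilon}_t) = \langle \nabla \psi(X^{x,\varepsilon}_t), dW_t \rangle + \frac{1}{2} \Delta \psi (X^{x,\varepsilon}_t) \, dt.
\]
Choose $\psi_1, \psi_2, \ldots \in G$ that separate the points of $U'$, scaled so that $|\psi_i|$, $|\nabla \psi_i|$, and $|\Delta \psi_i|$ are at most $1$. The metric $\rho(y,z) = \sum_i 2^{-i} |\psi_i(y) - \psi_i(z)|$ is continuous on the compact space $U' \times U'$, so it induces the topology of $U'$. By the Burkholder and Minkowski inequalities,
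\[
\E \rho(Y^{x,\varepsilon}_t, Y^{x,\varepsilon}_s)^4 \leq C |t-s|^2, \qquad |t-s| \leq 1,
\]
with an absolute constant $C$. By Kolmogorov's criterion (\cite{Ka}, Corollary 16.9), such a bound makes a family of continuous processes in a compact metric space tight.

Let $Z$ be a limit in law of $Y^{x,\varepsilon}$ along a sequence $\varepsilon \downarrow 0$. Fix $s \geq 0$ and a bounded continuous functional $\xi$ that depends only on the path on $[0,s]$. With $\psi, \lambda, f, u_\varepsilon$ as in Proposition~\ref{prop}, the Markov property of $X^{x,\varepsilon}$ gives
\[
\E \Big( \xi(Y^{x,\varepsilon}) \int_0^\infty e^{-\lambda t} \psi(Y^{x,\varepsilon}_{s+t}) \, dt \Big) = \E \big( \xi(Y^{x,\varepsilon}) u_\varepsilon(X^{x,\varepsilon}_s) \big).
\]
By the proposition, replacing $u_\varepsilon(X^{x,\varepsilon}_s)$ with $f(Y^{x,\varepsilon}_s)$ changes the right side by $o(1)$. Both sides are then expectations of bounded continuous functionals of $Y^{x,\varepsilon}$. Passing to the limit and using (\ref{lap}), we obtain
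\[
\int_0^\infty e^{-\lambda t} \, \E \big( \xi(Z) \psi(Z_{s+t}) \big) \, dt = \int_0^\infty e^{-\lambda t} \, \E \big( \xi(Z) (T_t \psi)(Z_s) \big) \, dt, \qquad \lambda > 0.
\]
The two expectations are bounded and continuous in $t$, so they coincide by the uniqueness of the Laplace transform. Since $G$ is dense in $C(U')$, this says that $Z$ is a Markov process with the semigroup $T_t$. As $Z_0 = \varphi(x)$, every limit point has the law of $Y^{\varphi(x)}$.
\qed

\medskip
\noindent
{\it Proof of Lemma~\ref{lem}.} Here $C$ denotes constants that depend only on $d$ and $\lambda$. For $h \geq 0$, let $v = (w-h)^+$ and $S = \{ w > h \}$. Then $wv \geq v^2$, and $\nabla v = \chi_S \nabla w$ almost everywhere. By (\ref{defect}) and Young's inequality,
\[
\int_{\T} \big( 2 \lambda v^2 + a_\varepsilon |\nabla v|^2 \big) \leq K \int_{D \cap S} |\nabla v| \leq \frac{1}{2} \int_{\T} a_\varepsilon |\nabla v|^2 + \frac{K^2}{2} \int_{D \cap S} a_\varepsilon^{-1}.
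\]
Absorb the first term on the right, use $a_\varepsilon \geq 1$ on the left, and apply H\"older's inequality to the last term. This gives
\[
\int_{\T} \big( v^2 + |\nabla v|^2 \big) \leq C K^2 \gamma_\varepsilon^2 \, \Vol(S)^{1 - \frac{1}{d}}.
\]
The Sobolev embedding $W^{1,1}(\T) \subset L^{d/(d-1)}(\T)$ (into $L^\infty$ if $d = 1$) and the Cauchy--Schwarz inequality now yield
\begin{equation} \label{level}
\| (w-h)^+ \|_{L^{d/(d-1)}} \leq C \int_S \big( v + |\nabla v| \big) \leq C K \gamma_\varepsilon \, \Vol(w > h)^{1 - \frac{1}{2d}}.
\end{equation}

For $j \geq 0$, let $h_j$ be the smallest $h \geq 0$ with $\Vol(w > h) \leq 2^{-j}$. Then $0 = h_0 \leq h_1 \leq \dots$. If $h_{j+1} > h_j$, then $\Vol(w \geq h_{j+1}) \geq 2^{-j-1}$ by the minimality of $h_{j+1}$, and $(w - h_j)^+ \geq h_{j+1} - h_j$ on this set. Hence (\ref{level}) with $h = h_j$ gives, for all $j$,
\[
(h_{j+1} - h_j) \, 2^{-(j+1)(1 - \frac{1}{d})} \leq C K \gamma_\varepsilon \, 2^{-j(1 - \frac{1}{2d})},
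\]
so that $h_{j+1} - h_j \leq C K \gamma_\varepsilon 2^{-j/(2d)}$. Summing over $j$, we find that $h_\infty = \lim h_j \leq C K \gamma_\varepsilon$. The open set $\{ w > h_\infty \}$ has volume at most $2^{-j}$ for every $j$, so it is empty. The same argument applies to $-w$.
\qed

\medskip
\noindent
{\bf Remark.} The lower bound in (\ref{quad}) was used only to ensure that $a > 0$ in $D$. It also gives $\int_D a_\varepsilon^{-d} = O(\sqrt{\varepsilon})$, and hence the rate $O(\varepsilon^{1/(4d)})$ in Proposition~\ref{prop}.

\section{The constant in the gluing condition} \label{const}

In \cite{FKW}, the term $g_k \Vol(D_k)$ in (\ref{glue}) is replaced by $\frac{1}{2} g_k \Vol(D_k)$. Denote the resulting operator by $\widetilde{A}$. The construction of Section~\ref{limit} applies to it as well and gives a semigroup $\widetilde{T}_t$ and processes $\widetilde{Y}^y_t$.

\begin{proposition}
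There is $x \in \T$ for which $Y^{x,\varepsilon}$ does not converge in law to $\widetilde{Y}^{\varphi(x)}$.
\end{proposition}

\proof
Suppose that the convergence holds for all $x$. The Lebesgue measure is invariant for $X^{x,\varepsilon}_t$, so $\int_{\T} \widetilde{T}_t f = \int_{\T} f$ for $f \in C(U')$. Differentiating at $t = 0$ and using Green's formula, we get, for $f \in \mathcal{D}(\widetilde{A})$,
\[
0 = \int_{\T} \widetilde{A} f = \frac{1}{2} \sum_{k=1}^n \Big( \int_{\partial D_k} \dn f \, d\nu_k + g_k \Vol(D_k) \Big) = \frac{1}{4} \sum_{k=1}^n g_k \Vol(D_k).
\]
Take a non-zero $\psi \in G$ with $\psi \geq 0$ and $\psi = 0$ on $D$, and let $f - \widetilde{A} f = \psi$. Then $f \geq 0$ and $g_k = 2 f(d_k) \geq 0$, so all the $g_k$ vanish. Thus $f = 0$ on $\partial U$ and $\int_{\partial D_k} \dn f \, d\nu_k = 0$ for each $k$. On the other hand, $\dn f \leq 0$ on $\partial U$, and by Hopf's lemma the inequality is strict on the boundary of each component of $U$ where $\psi \not\equiv 0$. This is a contradiction.
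\qed

\medskip
The factor appears to come from the proof of Lemma 3.3 in \cite{FKW}. There, the time spent per cycle in the layer $D^{+\delta} \setminus D$ of width $\delta$ around a pocket is counted on the way from $\partial D^{+\delta}$ to $\partial D$, but not on the way from $\partial D$ to $\partial D^{+\delta}$. Theorem~\ref{main} is exactly Theorem 2.2 of \cite{FKW} with the measures $\nu_k$ of that paper taken to be one half of the surface measures. This normalization agrees with \cite{CP}, where the symmetrizing measure of the limit assigns to each collapsed set its original mass.

\end{document}
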